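# Exact tricritical behaviour of the Ising spin glass with charge fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the infinite range fermionic Ising spin glass near its tricritical point, starting from the rigorous Parisi formula. Replica symmetry breaking is continuous and follows a cubic law. The irreversibility and Almeida–Thouless exponents are $2$ and $4/5$, in place of the published values $1$ and $4/3$. In a sample of $N$ sites the filling fluctuates on the scale $N^{-1/3}$ and is not self-averaging on this scale. Its limit law is derived in terms of the Airy$_1$ point process.

Charge fluctuations let a spin glass choose its own dilution. Rosenow and Oppermann [1] found that this produces a tricritical point (*TCP*) with thermodynamic exponents $1/2$. They also gave a linear Parisi function, an irreversibility exponent $\beta_{\Delta3}=1$ and an Almeida–Thouless exponent $\theta_3=4/3$. These three predictions rest on a nonzero quartic coefficient $y_4$ [1,2]. The model, however, has the thermodynamics of the spin-1 Ghatak–Sherrington model [3,4], for which that coefficient vanishes at the *TCP* [5,6]. A quartic theory therefore cannot decide how replica symmetry breaks there.

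On the rigorous side, Panchenko [7] proved the Parisi formula for this model. Continuous replica symmetry breaking [8,9] and critical finite-size laws [10,11] have been established for spins $\pm1$. Such spins have a nonzero fourth cumulant and no density mode.

In this Letter we determine i) the *Parisi function*, ii) the *Almeida–Thouless line* and iii) the *finite-size law of the filling* near the *TCP*. All three reflect one fact. At the *TCP* a site carries $\sigma=0,\pm1$ with probabilities $\frac23,\frac16,\frac16$, and this law agrees with a Gaussian through the fifth moment.

The hamiltonian is
$$\mathcal H=-\sum_{i<j}J_{ij}\sigma_i\sigma_j-\mu\sum_i n_i-H\sum_i\sigma_i ,$$
with $\sigma=n_\uparrow-n_\downarrow$, $n=n_\uparrow+n_\downarrow$, $\mu>0$, and independent centred Gaussian $J_{ij}$ of variance $1/N$. Let $k=Nu$ be the number of magnetic sites, $\beta=1/T$ and $w=\cosh\beta\mu$. Summing over the nonmagnetic states gives
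$$Z=(2e^{\beta\mu})^N\sum_k c_kZ_k,\qquad c_k=\binom Nk w^{N-k}. \tag{1}$$
Here $Z_k$ is the average spin Boltzmann factor over all $\sigma\in\{0,\pm1\}^N$ with $k$ nonzero entries. Nonmagnetic sites are filled independently, so the filling is $\nu=1+(1-u)\tanh\beta\mu+O(N^{-1/2})$.

By Theorems 1 and 2 of [7], $N^{-1}E\log\sum c_kZ_k\to\max_uP(u)$, where the limit at fixed density is
$$P(u)=\min_{\lambda,x}\Big[\Phi(0,\beta H)-\lambda u-\frac{\beta^2}2\int_0^uq\,x(q)\,dq\Big]. \tag{2}$$
The function $x$ is the distribution function of a probability measure on $[0,u]$, the inverse of Parisi's $q(x)$. With $t=\beta^2q$ and primes on $\Phi$ denoting $\partial_h$,
$$\partial_t\Phi=-\tfrac12(\Phi''+x\Phi'^2),\qquad \Phi(\beta^2u,h)=\log(w+e^\lambda\cosh h). \tag{3}$$
An *equilibrium state* is a maximizer $u$ together with a minimizer $(\lambda,x)$. We write $q_0\le q_1$ for the ends of the support of $dx$. Replica symmetry means $q_0=q_1$.

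Our variables are
$$\theta=T-\tfrac13,\quad g=\tfrac\beta2+\log\frac{\beta-1}w,\quad \rho=|\theta|+|g|^{1/2},\quad y=u-T,\quad\delta=u-\tfrac13 . \tag{4}$$
The *TCP* is $\theta=g=H=0$, that is $\cosh3\mu_{c3}=2e^{3/2}$. At $H=0$ we shall prove that $P(u)-P(T)=\mathcal L(y)+O(|y|(|y|+|\theta|)^3)$, where
$$\mathcal L(y)=gy-\tfrac{81}8\theta y^2-\tfrac98|y|^3-\tfrac94\max(y,0)^3 . \tag{5}$$
This confirms the exponents $1/2$ and the amplitude ratio $\sqrt3$ of [1]. The new results are the following.

i) *Let $H=0$ and let $\rho$ be small. An equilibrium state with $y\le0$ has $q_1=0$. If $y>0$, the support is the whole interval $[0,q_1]$, and*
$$q_1=y\,[1+O(\rho^3)],\qquad \delta=\big(\theta^2+\tfrac8{81}g\big)^{1/2}[1+O(\rho)], \tag{6}$$
$$x(q)=[1+O(\rho)]\Big(\tfrac{243}2\,\delta^2q+81\,q^3\Big),\qquad 0\le q<q_1. \tag{7}$$

ii) *Let $\rho\to0$, with $(\theta/\rho,g/\rho^2)$ tending to a pair for which $\mathcal L$ has a unique maximizer, and let this maximizer be positive. Put $\delta_0=(\theta^2+\frac8{81}g)^{1/2}$, $y_0=\delta_0-\theta$ and*
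$$H_{AT}^2=243\,y_0^3\big(\delta_0^2+\tfrac25y_0^2\big). \tag{8}$$
*There is a constant $H_*>0$ such that, for every $\eta>0$ and all sufficiently small $\rho$, every equilibrium state is replica symmetric if $(1+\eta)H_{AT}\le|H|\le H_*$. If $|H|\le(1-\eta)H_{AT}$, the support is an interval with $q_0<q_1$, and (7) holds on $[q_0,q_1)$.*

Consider the path studied in [1], namely $\mu=\mu_{c3}$ and $T=(1+\tau)/3$ with $\tau\uparrow0$. There $\delta\simeq q_1$ and $q_1^2\simeq\frac8{27}(1-\mu_{c3}\tanh3\mu_{c3})|\tau|$. The breakpoint, the irreversible response and the critical field are
$$x(q_1^-)\simeq\tfrac{405}2q_1^3,\qquad q_1-\int_0^1q(x)\,dx\simeq81q_1^4,\qquad H_{AT}^2\simeq\tfrac{1701}5q_1^5 . \tag{9}$$
The breakpoint thus scales as $|\tau|^{3/2}$ instead of $|\tau|^{1/2}$, and $\beta_{\Delta3}=2$, $\theta_3=4/5$.

To state the third result, let $a_1>a_2>\dots$ be the Airy$_1$ point process. Put $\omega=1+\max(a_1,0)$ and
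$$M=\lim_{r\to\infty}\Big\{\sum_i\Big[\frac1{\omega-a_i}+\frac{a_i}{a_i^2+r^2}\Big]-\sqrt{r/2}\Big\}, \tag{10}$$
a limit in probability. Given the points, let $f$ be the density of $Y=M+\sum_i(\xi_i^2-1)/(\omega-a_i)$, with independent standard Gaussians $\xi_i$. Define $A(v)=e^{\omega v/2}f(v)$. Related renormalized Airy sums appear in [10,12]. Finally put $\psi(u)=-u\log u-(1-u)\log[(1-u)/w]$.

iii) *Let $H=0$, $\theta=\hat\theta N^{-1/3}$ and $g=\hat gN^{-2/3}$, with $\hat\theta,\hat g$ fixed. The Gibbs distribution of $\hat y=N^{1/3}(u-T)$ converges in law to the random probability measure with density proportional to*
$$\exp\Big(\hat g\hat y-\tfrac{81}8\hat\theta\hat y^2-\tfrac{27}8\hat y^3\Big)\,A(3\hat y). \tag{11}$$
*This measure is not deterministic. Moreover, with $\mathcal N_N$ converging in law to a standard Gaussian,*
$$\log Z=N\big[\log(2e^{\beta\mu})+\psi(T)+\tfrac14\big]+\tfrac1{12}\log N+\big(\tfrac16\log N\big)^{1/2}\mathcal N_N . \tag{12}$$

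The logarithmic shift is opposite in sign to that of the critical SK model [10].

We begin the derivation with the *variational conditions*, treating $u$ as a free parameter near $1/3$. Let $dX=x\Phi'dt+dB$ with $X_0=h_0=\beta H$, and let $\Gamma(q)=E\,\Phi'(t,X_t)^2$. We use three standard properties of (3) [13,14], whose proofs apply unchanged to our final condition.

- $\Phi$ is even, $|\Phi'|\le1$ and $0\le\Phi''\le1$. Each $h$-derivative is bounded uniformly in $x$, and is continuous in the parameters and in $x\in L^1$.
- $\Phi(0,h_0)$ is the supremum over adapted controls $v$ of $E[\Phi(\beta^2u,h_0+\int xv\,dt+B)-\frac12\int xv^2dt]$. Hence the functional in (2) is jointly convex in $(\lambda,x)$.
- Its first variation with respect to the measure $dx$ is $\frac{\beta^2}2G$, where $G(q)=\int_q^u(\Gamma(s)-s)\,ds$.

A minimizer is therefore supported on the minima of $G$. At every support point $q<u$,
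$$\Gamma(q)=q,\qquad \Gamma'(q)=\beta^2E\,\Phi''^2\le1 . \tag{13}$$

We first show that *the support is small*. At $(\beta,u,H)=(3,\frac13,0)$ take $x\equiv1$ and the stationary $\lambda$. Then $\Phi=\log(2+V)+\text{const}$, where $V=r\cosh h$ and $r=e^{-t/2}$. The law of $X_t$ is that of $B_t$ weighted by $(2+V)/3$. At $h=B_t$ we have $V\ge r$, $EV=1$ and $EV^2=\cosh t$. Apply Jensen's inequality to the concave function $(V+r)/(2+V)$, with weight $V-r$:
$$3\Gamma=E\frac{V^2-r^2}{2+V}\le\frac{(1-r)\sinh t}{\cosh t-1+3(1-r)}<\frac t3\qquad(t>0). \tag{14}$$
The last step is equivalent to $3(1-r)(\sinh t-t)<t(\cosh t-1)$, which holds by comparing power series.

Thus $\Gamma(q)<q$ for $q>0$, and $G$ has its only minimum at $0$. By convexity this $(\lambda,x)$ is the unique minimizer. By compactness, minimizers at nearby parameters converge to it, and their functions $G$ converge uniformly. Hence
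$$\varepsilon=|\delta|+|\theta|+q_1\to0\quad\text{as}\quad(\beta,u,H)\to(3,\tfrac13,0).$$

Next we *expand $\Phi$*, writing $t_j=\beta^2q_j$. Since $x=1$ above $q_1$, we have $\Phi(t_1,h)=\log(1-p+p\cosh h)+\text{const}$ for some $p$. Also $\partial_\lambda\Phi=\Phi''+\Phi'^2$ for $t\ge t_1$, and $\partial_\lambda\Phi$ is a martingale along $X$. Stationarity in $\lambda$ therefore reads
$$u-q_1=E\,\Phi''(t_1,X_{t_1}). \tag{15}$$
Since $\Phi'$ is also a martingale, $q_0\ge\Phi'(0,h_0)^2\ge ch_0^2$. So for $t_0\le t\le t_1$, in every $L^n$ norm,
$$X_t=h_0+B_t+O(t^{3/2})=O(t^{1/2}).$$

The fourth and sixth derivatives of $\Phi(t_1,\cdot)$ at $0$ are $\kappa_4=p(1-3p)$ and $\kappa_6=p-15p^2+30p^3$. Equation (15) gives first $p=\frac13+O(\varepsilon)$, and then $p=u-q_1+O(\varepsilon^2)$. Hence $\kappa_4=q_1-\delta+O(\varepsilon^2)$ and $\kappa_6=-\frac29+O(\varepsilon)$. At $h=0$, Eq. (3) gives $\partial_t\Phi^{(4)}=-\frac12\Phi^{(6)}-4x\Phi''\Phi^{(4)}$.

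Define $\kappa=\Phi^{(6)}(t,0)$ and $\gamma=\Phi^{(4)}(t,0)+\kappa t/2$. For $t\le t_1$ we obtain
$$\Phi'''=\gamma h+\tfrac\kappa6(h^3-3th)+O(|h|^5),\qquad \Phi^{(4)}=\gamma+\tfrac\kappa2(h^2-t)+O(h^4), \tag{16}$$
$$\gamma=\kappa_4+\tfrac12\kappa_6t_1+O(\varepsilon^2)=-\delta+O(\varepsilon^2),\qquad\kappa=-\tfrac29+O(\varepsilon). \tag{17}$$
The role of $y_4$ is played by $\gamma^2$, which vanishes at the *TCP*.

*The support has no gaps.* We examine higher derivatives of $\Gamma$, as is done for spins $\pm1$ in [8,9]. For $t_0\le t\le t_1$, Eq. (16) gives $\|\Phi'''\|_2\le Ct^{1/2}(|\gamma|+t)$. It also gives $\|\Phi^{(4)}\|_2\ge|\gamma|-Ct$ and, from the variance of $(h_0+B_t)^2$, $\|\Phi^{(4)}\|_2\ge ct$. Thus $E\Phi'''^2\le Ct\,E(\Phi^{(4)})^2$.

Itô's formula gives $\frac d{dt}E\Phi''^2=E(\Phi'''^2-2x\Phi''^3)$. On a gap $x$ is constant, so
$$\frac{d^2}{dt^2}E\Phi''^2=E\big[(\Phi^{(4)})^2-12x\Phi''\Phi'''^2+6x^2\Phi''^4\big]>0 . \tag{18}$$
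Then $\Gamma'$ is strictly convex on the gap, and by (13) it is at most $1$ at both ends. It is therefore below $1$ inside, which contradicts $\Gamma(q)=q$ at both ends.

The support is consequently $[q_0,q_1]$. If $q_0<q_1$, then $\Gamma'=1$ on it, and differentiation yields the known identity [13]
$$x(q)=\frac{E\,\Phi'''^2}{2E\,\Phi''^3},\qquad q_0\le q<q_1 . \tag{19}$$

The *upper end* of the support follows from (13) and (15), which give $(u-q_1)^2+\operatorname{Var}\Phi''(t_1,X_{t_1})\le T^2$. Equality holds if $q_0<q_1$, and the variance is $O(\varepsilon^2q_1^2)$. Hence
$$q_1\ge y\ \text{ always},\qquad q_1=y+O(\varepsilon^2q_1^2)\ \text{ if }q_0<q_1 . \tag{20}$$

At the *lower end*, $X_{t_0}=h_0+B_{t_0}$ is Gaussian. Put $d_n=E\,\Phi^{(n+1)}(t_0,X_{t_0})$. The Hermite expansion of $\Phi'$ gives $E\Phi'^2=\sum d_n^2t_0^n/n!$ and $t_0E\Phi''^2=\sum nd_n^2t_0^n/n!$. Thus (13) becomes
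$$d_0^2\ge\sum_{n\ge2}\frac{n-1}{n!}\,d_n^2\,t_0^n, \tag{21}$$
with equality if $q_0<q_1$. The coefficients are
$$d_0=H[1+o(1)],\quad d_2,d_4=O(H),\quad d_3=-\delta+O(\varepsilon^2+H^2),\quad d_5=-\tfrac29+O(\varepsilon).$$
The terms with $n\ge6$ total at most $t_0^6E(\Phi^{(7)})^2$. Therefore
$$[1+o(1)]H^2\ge243\,q_0^3\big[\delta^2+\tfrac25q_0^2+O(\varepsilon^3)\big], \tag{22}$$
again with equality if $q_0<q_1$.

At $H=0$, Eq. (21) forces $q_0=0$. By (20), $q_1>0$ then holds exactly when $y>0$.

In any field, $q_0<q_1$ implies $H^2=O(\varepsilon^2q_0^3)$. We may then replace $X_t$ by $B_t$ in (16), with relative $L^2$ error $O(\varepsilon)$. Equation (19) becomes
$$x(q)=[1+O(\varepsilon)]\,\tfrac{27}2\big(\gamma^2t+\tfrac16\kappa^2t^3\big). \tag{23}$$
By (17), this has the form (7) whenever $\delta\ge c\varepsilon$.

We now *maximize over the density*, first at $H=0$. Put $\Lambda=\lambda+\beta^2u/2-\log w$. Near the *TCP* we may restrict $dx$ to $[0,\frac14]$, and then $\Phi(0,0)$ does not depend on $u$ at fixed $(\Lambda,x)$. Since $e^{\Lambda-t_1/2}=p/(1-p)$, each one-sided derivative of $P$ equals
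$$\tfrac12\beta^2(u-q_1)-\log w-\log\frac p{1-p} \tag{24}$$
at some minimizer.

For $y\le0$ we have $q_1=0$ and $p=u$. For $y>0$, Eqs. (15) and (20) give $T=p+\kappa_4t_1/2+\kappa_6t_1^2/8+O(\varepsilon^3)$, that is, $p=T+\frac92\theta y+\frac94y^2+O(\varepsilon^3)$. In both cases (24) equals $\mathcal L'(y)+O((|y|+|\theta|)^3)$. This proves (5).

To exclude distant densities, complete $J$ to a GOE matrix $W$ by independent diagonal entries of variance $2/N$. This changes each log-weight by $O(\sqrt N)$. Let $S(b)$ be the average of $\exp(Nb\,e\cdot We/2)$ over unit vectors $e$. The eigenvectors of $W$ are Haar distributed, so with the diagonal included and $H=0$,
$$E[Z_k\mid\operatorname{spec}W]=S(b),\qquad b=\beta u. \tag{25}$$
The limit of $N^{-1}\log S(b)$ is $b^2/4$ for $b\le1$, and $b-\frac12\log b-\frac34$ for $b\ge1$ [15]. By Jensen's inequality, $P(u)$ is at most $\psi(u)$ plus this limit.

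At the *TCP* this bound is attained at $u=\frac13$, where its slope is zero. Its second derivative is $\frac92-\frac1{u(1-u)}<0$ for $u<\frac13$, and $\frac{1-3u}{2u^2(1-u)}<0$ for $u>\frac13$. Since $P$ is continuous in the parameters, uniformly in $u$, all maximizers tend to $\frac13$ as the *TCP* is approached.

A field raises $P(u)$ by an amount between $0$ and $h_0^2/2$, because $\Phi$ is even and $0\le\Phi''\le1$. With (5), every maximizer satisfies
$$|y|\le C(\rho+|H|^{2/3}). \tag{26}$$
If $H^2=o(\rho^3)$, every limit point of $y/\rho$ maximizes $\mathcal L$ at the limiting rescaled parameters.

At such a maximum with $y\ge0$, the limit of $\delta/\rho$ is positive. Indeed $\mathcal L''(y)=-\frac{81}4\delta$ excludes $\delta<0$. If $\delta=0$, then $y>0$ would be an inflection point, while $y=0$ would force $\theta=g=0$.

At $H=0$ and $y>0$ we therefore have $\delta\ge c\rho\ge c'\varepsilon$. Stationarity in (24) gives $\delta^2=\theta^2+\frac8{81}g+O(\rho^3)$. Together with (20) and (23), this proves i).

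For ii), suppose that $q_0<q_1$ and $|H|\le H_*$. Equations (20), (22) and (26) give $H^2\le C(\rho^5+|H|^{10/3})$, hence $H^2=O(\rho^5)$. Then $y\simeq y_0$ and $\delta\simeq\delta_0$. Equality in (22), with $q_0<q_1\simeq y_0$, gives $|H|\le[1+o(1)]H_{AT}$.

Conversely, let $|H|\le(1-\eta)H_{AT}$, so that again $y\simeq y_0$ and $\delta\simeq\delta_0$. A replica symmetric state would have $q_0\ge y$ by (20). Equation (22) would then give $|H|\ge[1-o(1)]H_{AT}$, a contradiction. This proves ii).

We turn to *finite samples*, keeping the diagonal of $W$ until the last step. We compare $Z_k$ with $S(b)$, an idea that Du and Huang [10] applied to the critical SK model (see also [11]). Here the comparison must hold across a range of densities, and their weights must then be summed. The symbol $O_P$ denotes boundedness in probability.

Let $a_i=N^{2/3}(\lambda_i-2)$ now be the rescaled eigenvalues of $W$, with $\omega$ defined as before. The leading ones converge jointly to the Airy$_1$ process [16]. Put
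$$M_N(z)=\sum_i\frac1{z-a_i}-N^{1/3},\qquad D_N(z)=e^{-zN^{1/3}}\prod_i(z-a_i),$$
so that $D_N'/D_N=M_N$. The optimal local law ([17], Theorem 1.1 and Remark 1.3) bounds the mean error of the empirical Stieltjes transform at $E+i\eta$ by $C/N\eta$, for $|E|\le2+\eta$ and small $\eta$. After rescaling,
$$E\,|M_N(z)+\sqrt z|\le C/\operatorname{Im}z\qquad(0\le\operatorname{Re}z\le\operatorname{Im}z,\quad1\le\operatorname{Im}z\le N^{1/10}). \tag{27}$$

For real $z>a_1$, let $\phi$ be a centred Gaussian vector with covariance $(2+zN^{-2/3}-W)^{-1}$. Let $f_z$ be the density of
$$N^{1/3}\big(|\phi|^2/N-1\big)=M_N(z)+\sum_i\frac{\xi_i^2-1}{z-a_i}.$$
In polar coordinates, with $b=1+vN^{-1/3}$ and a deterministic constant $C_N$,
$$S(b)=C_N\,e^{Nb}\,b^{1-N/2}\,D_N(z)^{-1/2}e^{zv/2}f_z(v). \tag{28}$$
We write $A_N(v)=e^{\omega v/2}f_\omega(v)$.

*The function $A_N$ converges to $A$.* By (27) at $z=ir$, the expression in braces in (10), formed at finite $N$, differs from $M_N(\omega)$ by $O(1/r)$ in mean. Also
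$$E\sum_i(a_i^2+r^2)^{-1}=E|\operatorname{Im}M_N(ir)|/r\le Cr^{-1/2}.$$
So the tails of the sum in (10) and of $\sum(\omega-a_i)^{-2}$ are uniformly small. It follows that the limit (10) exists, and that $M_N(\omega)$ and the sequence $((\omega-a_i)^{-1})_i$ converge jointly in law in $\mathbb R\times\ell^2$.

The characteristic functions of $f_\omega$ then converge, and their first three factors provide an integrable bound. Hence $f_\omega\to f$ in law in the uniform norm. Since $a_i\asymp-i^{2/3}$ in the limit, $\sum(\omega-a_i)^{-1}$ diverges and $Y$ is unbounded below. Convolution with the first $\chi^2$ term makes $f$ positive everywhere.

We also use the critical spherical law [18]:
$$\frac{\log S(1)-N/4+\frac1{12}\log N}{(\frac16\log N)^{1/2}}\ \longrightarrow\ \text{standard Gaussian}. \tag{29}$$
With (28), it shows that $S(b)^2\ge e^{Nb^2/2}/N$ with probability tending to one, uniformly for bounded $v$.

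By Stirling's formula and (28), the *weight of a density* is
$$c_kS(\beta u)\propto e^{N\Psi(u)}A_N(\beta\hat y),\qquad\Psi(u)=\psi(u)+\beta u-\tfrac12\log\beta u, \tag{30}$$
up to a slowly varying prefactor. We have $\Psi'(T)=g$ and $\Psi''(u)=(1-3u)/[2u^2(1-u)]$. For $|\hat y|\le\log N$, the quantity $N[\Psi(u)-\Psi(T)]$ is therefore the exponent in (11), up to $o(1)$. Three ranges have to be controlled.

For $\hat y>0$ we have $N[\Psi(u)-\Psi(T)]\le C(\hat y+\hat y^2)-c\hat y^3$, and $A_N(v)\le e^{\omega v/2}\sup f_\omega$. The weights decay cubically in the exponent.

For $\hat y<-\log N$ we use $EZ_k=e^{Nb^2/4}$. The function $\psi(u)+\beta^2u^2/4$ has slope $g$ at $T$, and second derivative at most $C|\theta|-c(T-u)$ below $T$. The total expected weight is thus at most $N\exp[N\psi(T)+N/4-c\log^3N]$. By (29) this is negligible.

For $-\log N\le\hat y<0$, Eq. (28) gives
$$A_N(v)=[D_N(\omega)/D_N(z)]^{1/2}e^{zv/2}f_z(v)\qquad(z\ge\omega).$$
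Termwise, $M_N(s)\ge\operatorname{Re}M_N(s+is)$ for $s\ge\omega$. Also $\operatorname{Re}\sqrt{s+is}=\alpha\sqrt s$, with $\alpha^2=(1+\sqrt2)/2$. Hence
$$\log\frac{D_N(z)}{D_N(\omega)}\ge-\tfrac23\alpha z^{3/2}-\Xi\sqrt z,\qquad \Xi=\int_1^{N^{1/10}}\big|M_N(s+is)+\sqrt{s+is}\big|\,\frac{ds}{\sqrt s},$$
and $E\,\Xi\le C$ by (27). The first two $\chi^2$ terms give $\sup f_z\le(z-a_2)/2$. Choosing $z=v^2/\alpha^2$, once this exceeds $\omega$, we find
$$A_N(v)\le(v^2+|a_2|)\exp\Big(-\frac{|v|^3}{6\alpha^2}+\Xi|v|\Big). \tag{31}$$
Here $v\simeq3\hat y$ and $\alpha^2<4/3$, so this decay beats the growth $\exp(\frac{27}8|\hat y|^3)$ in (11).

The range $|\hat y|>K$ therefore has negligible relative weight as $K\to\infty$, uniformly for large $N$. By (25) and Markov's inequality, the same bound holds with $Z_k$ in place of $S$.

Inside the window $|\hat y|\le K$ we claim that *$Z_k/S(b)\to1$ in probability*. For unit vectors $e,e'$ with overlap $R$, the matrix $ee^{\mathsf T}+e'e'^{\mathsf T}$ has nonzero eigenvalues $1\pm R$. Rotational invariance gives
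$$E[Z_k^2\mid\operatorname{spec}W]=\int L_k(s)\,\Pi(ds),\qquad S(b)^2=\int L_S(s)\,\Pi(ds). \tag{32}$$
Here $L_k$ and $L_S$ denote $Ee^{NsR}$ for two independent uniform configurations, with $k$ magnetic sites or on the sphere. The positive measure $\Pi$ is
$$\Pi(ds)=E\big[e^{Nb(W_{11}+W_{22})/2};\ \tfrac b2(W_{11}-W_{22})\in ds\ \big|\ \operatorname{spec}W\big].$$
Its mean is $e^{Nb^2/2}$ times the centred Gaussian law of variance $b^2/N$.

Let $m$ be the number of sites magnetic in both configurations. Then $L_k=E[\cosh(s/u)^m]$. The variable $m$ is hypergeometric, with mean $Nu^2$ and variance $N^2u^2(1-u)^2/(N-1)$, and is distributed as a sum of independent Bernoulli variables [19]. Expanding in $\log\cosh(s/u)$, the coefficient of $Ns^4$ in $\log L_k$ is
$$-\frac1{12u^2}+\frac{(1-u)^2}{8u^2}+O(1/N),$$
which tends to $-\frac14$ at $u=\frac13$.

On the sphere, $L_S=\prod_l(1+N^2s^2/j_l^2)$, where $j_l$ are the positive zeros of the Bessel function $J_{N/2-1}$. They satisfy $\sum j_l^{-2}=1/(2N)$, $\sum j_l^{-4}=1/[2N^2(N+2)]$ and $\sum j_l^{-6}=O(N^{-5})$ [20]. For $|s|\le1$ both transforms therefore obey
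$$\log L=N\big(\tfrac12s^2-\tfrac14s^4\big)+O\big((1+N|\delta|)s^4+Ns^6\big). \tag{33}$$
The agreement at fourth order is special to the *TCP*.

For larger $s$, Hoeffding's comparison with the binomial law [21] gives $L_k\le[1-u+u\cosh(s/u)]^{Nu}$. Comparing power series, $(2+\cosh3s)/3<e^{3s^2/2}$ for $s\ne0$ (compare [22]). Also $L_k\le e^{N|s|}$. So for each $s_0>0$ there is $c>0$ such that, for $u$ near $\frac13$,
$$L_k(s)\le e^{(1-c)Ns^2/2}\qquad(|s|\ge s_0). \tag{34}$$

In the window, $|b-1|$ and $|\delta|$ are $O(N^{-1/3})$. By (33) and (34), for a large constant $K'$ the range $|s|>K'N^{-1/6}$ contributes at most $\exp(Nb^2/2-N^{1/3})$ in mean to the first integral in (32). This is negligible against $S(b)^2$. In the remaining range, (33) gives $L_k/L_S\le1+CN^{1/3}s^2$.

Now weight $\Pi(ds)$, together with the uniform spherical law of $R$, by $e^{NsR}/S(b)^2$. This gives a probability measure whose $R$-marginal is the overlap law of two spherical replicas. Given $s$, the mean of $R$ is $N^{-1}(\log L_S)'(s)$. By the product formula it has modulus at least $|s|/2$ for small $s$. Hence
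$$E[Z_k^2\mid\operatorname{spec}W]/S(b)^2\le1+CN^{1/3}\langle R^2\rangle_S+o_P(1). \tag{35}$$

In the eigenbasis, $\langle R^2\rangle_S=\sum_i\langle e_i^2\rangle^2$, and the spherical Gibbs measure is the law of $\phi/|\phi|$ given $|\phi|^2=Nb$. Weighting by $\xi_i^2$ adds an independent $\chi^2_2$ term to $\xi_i^2$, which cannot raise $\sup f_\omega$. Thus
$$\langle e_i^2\rangle\le\frac{N^{-1/3}}{b\,(\omega-a_i)}\,\frac{\sup f_\omega}{f_\omega(v)},\qquad\text{so}\qquad\langle R^2\rangle_S=O_P(N^{-2/3}).$$
With (25) and (35), this proves the claim along every sequence $k$ in the window.

Since $Z_k/S$ is nonnegative with mean one, it follows that $\sup_kE|Z_k/S-1|\to0$ over the window. The window contains $O(N^{2/3})$ values of $k$, each of relative weight $O_P(N^{-2/3})$ by (30). We may therefore replace $Z_k$ by $S$ in the sum, and (11) follows.

The same sum equals $N^{2/3}N^{-1/2}e^{N\psi(T)}S(1)$, times a factor whose logarithm is $O_P(1)$. Equation (29) then gives (12).

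It remains to *remove the diagonal*. Let $\pi_k$ and $\langle\cdot\rangle_k$ be the law of $k$ and the Gibbs measure at fixed $k$ in the original model. The diagonal multiplies the weight of $\sigma$ by $e^{\beta\operatorname{Tr}W/6}F$, where
$$F=\exp\Big[\tfrac\beta2\sum_iW_{ii}\big(\sigma_i^2-\tfrac13\big)\Big].$$
It changes log-weights by $O_P(\sqrt N)$, while the tail bounds above give $|\delta|>N^{-1/10}$ a weight $\exp(-cN^{7/10})$. So $\pi$ concentrates on $|\delta|\le N^{-1/10}$.

For these $k$ and fixed $\eta>0$, call a pair of configurations bad if $|m/N-\frac19|>\eta$. Bad pairs contribute at most $e^{Nb^2/2-cN}$ to $EZ_k^2$. For small $|s|$ this follows from $|R|\le1$ and Hoeffding's tail bound for $m$, and for other $s$ from (34). The total weight is at least $c_ke^{Nb^2/4-o(N)}$, so $\sum_k\pi_k\langle1_{\rm bad}\rangle_k^{1/2}\to0$ in probability.

Averaging over the diagonal gives $EF\to e^{1/2}$, and $EFF'=e+O(\eta)+o(1)$ on the other pairs. Both averages are always bounded. Hence $\sum_k\pi_k|\langle F\rangle_k-e^{1/2}|\to0$ in probability. The two models have asymptotically the same law of $k$, and their values of $\log Z$ differ by $O_P(1)$.

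Finally, for $s>0$ the moment $Ee^{sY}$ is finite exactly when $s<(\omega-a_1)/2$. So $\int_0^\infty e^{-zv/2}A(v)\,dv$ is finite exactly when $z>a_1$. The measure (11) thus determines $a_1$, which has the Tracy–Widom distribution, and it cannot be deterministic. This completes the proof of iii).

Our results concern infinite range interaction, and the Parisi function in i) and ii) is the minimizer of (2). The finite range and metallic models of [1] are not treated. The vanishing of the quartic coefficient is due to [5,6]. We know [5] only through later accounts, and cannot exclude that it contains a formal expansion to higher order.
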